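\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Dbl}{Dbl}

\begin{document}

\title[Universality of Gaussian ML degrees]{Universality of the maximum likelihood degree of Gaussian graphical models}
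\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturmfels and Uhler asked for formulas for the maximum likelihood (ML)
degree of Gaussian graphical models. We show that this graph invariant
can count the solutions of arbitrary polynomial equations. From a system
over $\ZZ$ with finitely many complex solutions we construct, in
polynomial time, a graph whose ML degree reveals the number of solutions
in its last digits in base $5$. It follows that computing the ML degree
of a graph, colored or not, is polynomial-time equivalent to counting
complex solutions. We also prove that the problem is $\#\mathsf{P}$-hard
for graphs of treewidth three. The proofs express the ML degree as the
Euler characteristic of a space of matrix completions, which can be
computed by cutting the graph into pieces.
\end{abstract}

\maketitle

\section{Introduction}

A basic aim in the algebraic study of Gaussian graphical models is to
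read off the invariants of a model from its graph. Sturmfels and Uhler
\cite{SU10} formulated this program for the vanishing ideal, the maximum
likelihood degree, and the cone of sufficient statistics. It has been most
successful for graphs glued from cliques. Misra and Sullivant \cite{MS21}
found binomial generators for the ideals of block graphs, this was
extended to symmetric colorings in \cite{CMMS23}, and Biaggi, Draisma and
Mi\v{s}inov\'a \cite{BDM25} proved that a connected colored graph has a
binomial ideal exactly when it is a triangle-regular block graph. In this
paper we ask how far the program can go outside this class, and we
answer the question for the maximum likelihood degree.

Let $G$ be a graph on $[n]$ whose vertices and edges are colored, with
disjoint sets of colors. Let $\cL_G$ be the space of complex symmetric
$n\times n$-matrices that vanish at the non-edges of $G$ and are constant
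on each color class. We call $G$ {\em uncolored} if all colors are
distinct. The {\em ML degree} $\mld(G)$ is the number of complex critical
points on $\cL_G$ of the log-likelihood function
\[ K\mapsto \log\det K-\tr(SK) \]
for a generic symmetric matrix $S$. It is the degree of the maximum
likelihood estimator as an algebraic function of the data. For uncolored
$G$, it is also the number of zeros of the vanishing ideal with prescribed
generic entries on the diagonal and on the edges.

Question~2 in \cite{SU10} asks for a formula for the ML degree. Among
uncolored graphs, the answer is known for a few families. The ML degree is
$1$ if and only if $G$ is chordal \cite{SU10,ADMV24}. It is $2m+1$ for
$K_{2,m}$ with $m\geq 2$ \cite{Uhl12}, and Metya \cite{Met26} recently
treated all graphs that become chordal after adding one edge. For the
$n$-cycle it is $(n-3)2^{n-2}+1$, as conjectured in \cite{DSS09} and proved
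in \cite{DV25}. Our main result shows that the general case is as hard as
counting the solutions of any polynomial equations.

\begin{theorem}\label{thm:Main}
Computing the ML degree of an uncolored graph is polynomial-time
equivalent to counting the complex solutions of a system of polynomial
equations over $\ZZ$ that has finitely many of them. It is
$\#\mathsf{P}$-hard even for uncolored graphs of treewidth at most three.
\end{theorem}

So unless $\mathsf{FP}=\#\mathsf{P}$, there is no formula for the ML degree
that can be evaluated in polynomial time, not even for subgraphs of clique
sums of copies of $K_4$. Moreover, any rule for the ML degrees of all
graphs, efficient or not, yields a rule for counting the points of all
zero-dimensional varieties over $\QQ$. We are not aware of an earlier
hardness result for the ML degree of Gaussian graphical models. The
theorem concerns the algebraic degree of the estimator, and has no bearing
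on its numerical approximation.

Uncolored graphs are triangle-regular, so Theorem~\ref{thm:Main} shows what
happens when the block graph condition of \cite{BDM25} is dropped. The same
happens when that condition is kept and triangle regularity is dropped.

\begin{corollary}
Computing the ML degree is equally hard, up to polynomial-time reductions,
for uncolored graphs, for colored complete graphs, and for all colored
graphs.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Precise}(3) below, the problem for colored graphs
reduces to counting solutions, and hence to the problem for uncolored
graphs. Given an uncolored graph $G$ on $[n]$, consider the matrices
$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with $A,B$
symmetric and $a_{ij}=b_{ij}$ for all non-edges $ij$ of $G$. They form the
space $\cL_{G'}$ of a colored complete graph $G'$ on $2n$ vertices. A fixed
congruence takes such a matrix to $(A+B)\oplus(A-B)$, where $A+B$ is an
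arbitrary symmetric matrix and $A-B$ is an arbitrary element of $\cL_G$.
Hence $\mld(G')=\mld(G)$.
\end{proof}

Here is the idea behind Theorem~\ref{thm:Main}. Up to sign, $\mld(G)$ is the
Euler characteristic of the set of invertible completions of a generic
partial matrix supported on $G$. Attaching a small graph to a set $N$ of
vertices amounts to giving each completion $\Sigma$ a weight that depends
only on the submatrix $\Sigma_N$. We find small graphs whose generic weight
is $1$ when $\Sigma_N$ is singular in a prescribed way, and $0$ or $5$
otherwise. After many copies have been attached, only those completions
that solve prescribed determinantal equations are visible modulo a high
power of $5$.

Theorem~\ref{thm:Main} belongs to the universality theorems that go back to
Mn\"ev \cite{Mne88}. The closest one is that of Belkale and Brosnan
\cite{BB03} for graph hypersurfaces. It holds after inverting classes of
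Euler characteristic zero, and so gives no information about Euler
characteristics or ML degrees. The link between Gaussian ML degrees and
Euler characteristics of determinantal hypersurfaces comes from \cite{DP03};
see also \cite{DMS21}. Our passage from concentration matrices to
completions is analogous to the passage from the parametric to the Baikov
representation of Feynman integrals \cite{LP13,BBKP19}. Polynomial equations
were encoded in minors of symmetric matrices, for a different purpose, in
\cite{Boe21}. The complexity of counting complex solutions is studied in
\cite{BC06,BCL05,AGS26}.

Section~\ref{sec:Definitions} collects definitions and known facts, and
Section~\ref{sec:Theorem} gives the precise form of our result. In
Section~\ref{sec:Euler} we prove the Euler characteristic formula and a
gluing lemma. In Section~\ref{sec:Gadgets} we turn these into a congruence
for ML degrees. We apply the congruence to arbitrary polynomial systems in
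Section~\ref{sec:Systems}, and to graphs of treewidth three in
Section~\ref{sec:Three}.

\section{Definitions and preliminaries}\label{sec:Definitions}

\subsection{Matrices and graphs}

We write $\Sym^V$ for the space of complex symmetric $V\times V$-matrices,
with the bilinear form $\langle S,K\rangle=\tr(SK)$. The entries of
$\Sigma\in\Sym^V$ are $\sigma_{ij}$, and $\Sigma_N$ is its principal
submatrix on $N\subseteq V$. We regard $\CC^N$ as a subspace of $\CC^V$. For
$X\subseteq\Sym^V$, we let $X^\times$ be the set of invertible matrices in
$X$.

If $\cL\subseteq\Sym^V$ is a linear space with $\cL^\times\neq\emptyset$,
then $\mld(\cL)$ is the number of $K\in\cL^\times$ with
$K^{-1}-S\in\cL^\perp$, for generic $S$. Thus $\mld(G)=\mld(\cL_G)$. The space
$\Sym^V$ has ML degree $1$, and so does the space $\Sym^A\oplus\Sym^B$ of block
diagonal matrices.

Graphs are uncolored unless we say otherwise. A graph has {\em treewidth at
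most three} if it is a subgraph of a graph built by repeatedly adding a new
vertex joined to a clique with at most three vertices.

\subsection{Euler characteristics}

For a complex constructible set $X$, let $\chi(X)$ be the Euler
characteristic with compact supports. It is additive, it agrees with the
usual one on varieties, and $\chi(\CC^n)=1$. The integral of a constructible
function $f:X\to\ZZ$ is $\int_X f:=\sum_k k\,\chi(f^{-1}(k))$. We use the
Fubini theorem for this integral \cite{Mac74,Vir88}: if $\varphi:X\to Y$ is a
polynomial map, then $y\mapsto\int_{\varphi^{-1}(y)}f$ is a constructible
function on $Y$ with integral $\int_X f$.

\begin{lemma}\label{lm:Scaling}
Let $V\neq\emptyset$ and let $X\subseteq\Sym^V$ be constructible. Suppose
that for all $t\in\CC^*$ the set $X$ is stable under multiplication by $t$,
or that it is stable under multiplying one fixed row and the corresponding
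column by any $t\in\CC^*$. Then $\chi(X^\times)=0$.
\end{lemma}

\begin{proof}
All fibers of $\det:X^\times\to\CC^*$ are isomorphic, and $\chi(\CC^*)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{DP03}}]\label{thm:DP}
Let $h$ be a nonconstant homogeneous polynomial on $\CC^d$, let
$U\subseteq\mathbb{P}^{d-1}$ be the complement of its zero set, and let $H$
be a generic hyperplane. The degree of the gradient map
$\operatorname{grad}h:U\to\mathbb{P}^{d-1}$ equals
$(-1)^{d-1}\chi(U\setminus H)$.
\end{theorem}

The map $K\mapsto K^{-1}+\cL^\perp$ is the differential of $\log\det$ on
$\cL^\times$. It is homogeneous of degree $-1$, so it has the same degree as
the projective gradient map of $\det|_\cL$. Hence for generic $S$,
\begin{equation}\label{eq:DP}
\mld(\cL)=(-1)^{\dim\cL-1}\,\chi(\{K\in\cL^\times\mid\langle S,K\rangle=1\}).
\end{equation}

\subsection{Polynomial systems}

A {\em system} $\Phi$ is a finite list of polynomial equations over $\ZZ$,
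with coefficients and exponents written in binary, that has finitely many
complex solutions. We write $\#\Phi$ for the number of solutions, without
multiplicities. By naming intermediate results, we can bring $\Phi$ in
polynomial time, and without changing $\#\Phi$, into a form in which each
equation is one of
\begin{equation}\label{eq:Normal}
x_l=1,\qquad x_l=x_i+x_j,\qquad x_l=x_ix_j.
\end{equation}
If this form has $n$ variables, then $\#\Phi\leq 2^n$ by B\'ezout's
inequality.

\section{Statement of the main theorem}\label{sec:Theorem}

The following theorem describes the reductions behind
Theorem~\ref{thm:Main}. The positive integer $k$ in it is given in unary.

\begin{theorem}[Universality of the ML degree]\label{thm:Precise}
Each of the following tasks can be carried out in deterministic polynomial
time.
\begin{enumerate}
\item Given a system $\Phi$ and $k$, find an uncolored graph $G$ and an
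integer $\eta=\pm2^e$ such that
\[ \mld(G)\equiv\eta\cdot\#\Phi\pmod{5^k}. \]
\item Given positive integers $a_1,\ldots,a_n,\tau$ in binary and $k$, find
an uncolored graph $G$ of treewidth at most three and an integer
$\eta=\pm2^e$ such that
\[ \mld(G)\equiv\eta\cdot\Big|\Big\{J\subseteq[n]\ \Big|\ \sum_{j\in J}a_j=\tau\Big\}\Big|\pmod{5^k}. \]
\item Given a colored graph $G$, find a system $\Phi$ with $\#\Phi=\mld(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main} from Theorem~\ref{thm:Precise}]
The number $\eta$ is a unit modulo $5^k$. If $5^k>2^n$, then the counts in (1)
and (2) are therefore determined by the single number $\mld(G)$. Parts (1)
and (3) now give the equivalence.

The count in (2) is $\#\mathsf{P}$-hard. Indeed, given a graph on $[r]$ with
fewer than $\beta$ edges, take the number $\beta^i+\beta^j$ for each edge
$ij$, and take $\tau=\sum_{i=1}^r\beta^i$. The subsets with sum $\tau$ are the
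perfect matchings, and counting those is $\#\mathsf{P}$-hard \cite{Val79}.
\end{proof}

\section{The ML degree is an Euler characteristic of completions}
\label{sec:Euler}

For an affine space $\cA$ of symmetric matrices we set
\[ \mu(\cA):=(-1)^{\dim\cA}\chi(\cA^\times). \]

\begin{theorem}\label{thm:Euler}
Let $\cL\subseteq\Sym^V$ be a linear space with $\cL^\times\neq\emptyset$.
Then $\mld(\cL)=\mu(S+\cL^\perp)$ for generic $S$.
\end{theorem}

\begin{proof}
Define $\psi:\CC\to\ZZ$ by $\psi(0)=1$, $\psi(1)=-1$, and $\psi=0$ elsewhere.
This function plays the role of an additive character: if $\ell$ is an
affine function on an affine space, then $\int\psi\circ\ell$ is $0$ if $\ell$
is nonconstant, and is $\psi(\ell)$ if $\ell$ is constant. We integrate
$\psi(\langle\Sigma,K\rangle)$ over all pairs
$(\Sigma,K)\in(S+\cL^\perp)\times(\Sym^V)^\times$ in two ways.

If we integrate over $\Sigma$ first, then only the $K\in\cL$ contribute, and
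we obtain
\begin{equation}\label{eq:Fourier}
\int_{K\in\cL^\times}\psi(\langle S,K\rangle)=(-1)^{\dim\cL}\mld(\cL).
\end{equation}
Here we used Lemma~\ref{lm:Scaling} for the locus $\langle S,K\rangle=0$, and
\eqref{eq:DP} for the locus $\langle S,K\rangle=1$.

If we integrate over $K$ first, then the inner integral depends only on the
congruence class of $\Sigma$, that is, on its rank. A singular $\Sigma$ may be
assumed to have a zero row, and then the inner integral is $0$ by
Lemma~\ref{lm:Scaling}. For invertible $\Sigma$ it is $(-1)^{\dim\Sym^V}$, by
\eqref{eq:Fourier} for the space $\Sym^V$. So the double integral also equals
$(-1)^{\dim\Sym^V}\chi((S+\cL^\perp)^\times)$.
\end{proof}

For an uncolored graph $G$, the space $S+\cL_G^\perp$ consists of all
matrices that agree with $S$ on the diagonal and on the edges. Its value of
$\mu$ does not change under congruence by a diagonal matrix. So
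Theorem~\ref{thm:Euler} also holds when $S$ is generic among the matrices
with unit diagonal.

Unlike critical points, completions can be counted by first fixing some of
the missing entries. The fixed entries then take special values as well as
generic ones, so we must be able to glue along singular submatrices.

\begin{definition}
Let $N$ and $W$ be disjoint. A matrix $M\in\Sym^{N\cup W}$ is {\em regular
over $N$} if $\ker M=\ker M_N$.
\end{definition}

If $M_N$ is invertible, this just says that $M$ is invertible.

\begin{lemma}[Gluing]\label{lm:Gluing}
Let $B$ and $W$ be disjoint and $N\subseteq B$. Let $\Sigma\in\Sym^B$ and
$M\in\Sym^{N\cup W}$ satisfy $\Sigma_N=M_N=:Q$. Assume that $M$ is regular over
$N$ or that the rows of $\Sigma$ indexed by $N$ are linearly independent. Let
$E$ be the set of invertible matrices in $\Sym^{B\cup W}$ that extend both
$\Sigma$ and $M$. Then
\[ \chi(E)=\begin{cases}
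(-1)^{|W|(|B|-\rk Q)}&\text{if $\Sigma$ is invertible and $M$ is regular over $N$,}\\
0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Suppose first that $\Sigma u=0$ for some nonzero $u\in\CC^N$. Then $M$ is
regular by assumption, so $Mu=0$. Thus $u$ lies in the kernel of every
extension, $E$ is empty, and the formula holds.

From now on the rows are independent. We view matrices as bilinear forms.
Write $\CC^N=N_1\oplus N_0$ with $N_0=\ker Q$, so that $Q$ is nondegenerate on
$N_1$. The space $N_0$ is totally isotropic, is orthogonal to $N_1$, and meets
$\ker\Sigma$ trivially. Hence there are orthogonal decompositions
\[ \CC^B=N_1\perp(N_0\oplus N_0')\perp A,\qquad
\CC^{N\cup W}=N_1\perp(N_0\oplus W'), \]
where $N_0'$ is totally isotropic and dual to $N_0$, and $\dim W'=|W|$. A
common extension of $\Sigma$ and $M$ is an arbitrary pairing between
$N_0'\oplus A$ and $W'$. On $N_0\oplus N_0'\oplus A\oplus W'$ it has the matrix
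\[ \begin{pmatrix}0&I&0&C\\ I&0&0&Y\\ 0&0&P&Z\\ C^T&Y^T&Z^T&D\end{pmatrix}, \]
with $C,D,P$ fixed and $Y,Z$ arbitrary. Here $\Sigma$ is invertible if and
only if $P$ is, and $M$ is regular if and only if $C=0$ and $D$ is
invertible. The extension is invertible if and only if the Schur complement
\[ \begin{pmatrix}P&Z\\ Z^T&D-C^TY-Y^TC\end{pmatrix} \]
is invertible. This matrix is an affine function of $(Y,Z)$. If $\cA$ denotes
the image of that function, then $\chi(E)=\chi(\cA^\times)$.

Suppose that $C\neq0$. Choose a basis of $W'$ in which the first $\rk C$
columns of $C$ are independent and the others are zero. Then $C^TY$ ranges
over all matrices supported in the first $\rk C$ rows. So the entries of a
matrix in $\cA$ in the row of the first basis vector of $W'$ can be changed
at will, and $\chi(\cA^\times)=0$ by Lemma~\ref{lm:Scaling}.

Suppose that $C=0$ and that $P$ or $D$ is singular. In a suitable basis this
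block has a zero row, and Lemma~\ref{lm:Scaling} applies to that row.

Finally, let $C=0$ and let $P$ and $D$ be invertible. Then $\cA=S+\cL^\perp$,
where $S=P\oplus D$ and $\cL$ is the space of block diagonal matrices. All
such $S$ are congruent under block diagonal matrices, so
Theorem~\ref{thm:Euler} applies to each of them and gives
$\chi(\cA^\times)=(-1)^{|W|\dim A}$. It remains to note that
$\dim A=|B|-\rk Q-2\dim N_0$.
\end{proof}

\begin{example}
Let $G=K_{2,m}$ with $m\geq2$, and fix the missing entry $x$ between the two
vertices on the small side. By Lemma~\ref{lm:Gluing}, the completions with
this entry have $\mu=0$ if $x=\pm1$ or if one of the $m$ fully specified
$3\times3$-submatrices is singular, and $\mu=1$ otherwise. This excludes
$2+2m$ values of $x$. Hence $\mld(G)=-(1-2-2m)=2m+1$, which is the formula
from \cite{Uhl12}.
\end{example}

\section{Gadgets that test determinants}\label{sec:Gadgets}

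In this section all matrices have unit diagonal.

\subsection{Weights of gadgets}

\begin{definition}
A {\em gadget} over $N$ is a graph on $N\sqcup W$ without edges inside $N$.
For $Q\in\Sym^N$ and an assignment $\theta$ of complex numbers to the edges of
the gadget, let $\cM(Q,\theta)\subseteq\Sym^{N\cup W}$ be the affine space of
matrices that extend $Q$ and $\theta$. The {\em weight} of the gadget is
\[ w(Q,\theta):=(-1)^{\dim\cM(Q,\theta)+|W|\dim\ker Q}\,
\chi(\{M\in\cM(Q,\theta)\mid M\text{ is regular over }N\}). \]
\end{definition}

The weight is a constructible function of $(Q,\theta)$.

\begin{lemma}\label{lm:Attach}
Let $\cA\subseteq\Sym^B$ be an affine space. Suppose that every
$\Sigma\in\cA$ has $\Sigma_N=Q$ and has independent rows indexed by $N$. Let
$\cA'\subseteq\Sym^{B\sqcup W}$ consist of all common extensions of an element
of $\cA$ and an element of $\cM(Q,\theta)$. Then
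$\mu(\cA')=w(Q,\theta)\,\mu(\cA)$.
\end{lemma}

\begin{proof}
Integrate Lemma~\ref{lm:Gluing} over $\cA\times\cM(Q,\theta)$, and use that
$\dim\cA'=\dim\cA+\dim\cM(Q,\theta)+|W|(|B|-|N|)$.
\end{proof}

We need two gadgets. Let $N=N'\sqcup\{i\}$ with $N'\neq\emptyset$.
\begin{itemize}
\item The {\em cone} over $N'$ has one new vertex, joined to all of $N'$.
\item The {\em handle} over $(N,i)$ has two new vertices $a,b$, and has the
edges $ia$, $ab$, and $bj$ for $j\in N'$.
\end{itemize}

\begin{proposition}\label{prop:Weights}
Fix $Q\in\Sym^N$ and put $Q':=Q_{N'}$. The following hold for all $\theta$ in
a dense open set, which depends on $Q$.
\begin{enumerate}
\item The cone over $N'$ has weight $1$ if $Q'$ is invertible, and weight $0$
otherwise.
\item Let $Q'$ be invertible. The handle over $(N,i)$ has weight $5$ if $Q$ is
invertible, and weight $1$ otherwise.
\end{enumerate}
\end{proposition}

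When $|N|=2$, the numbers $5$ and $1$ are the ML degrees of the $4$-cycle and
of the triangle obtained from it by contracting an edge.

\begin{proof}
(1) The space $\cM(Q',\theta)$ is a single matrix $M$. If $Q'$ is invertible,
then so is $M$ for generic $\theta$. If $Q'$ is singular, then a generic
$\theta$ is not orthogonal to $\ker Q'$, so $M$ is not regular.

(2) The $|N|$ free entries of $M\in\cM(Q,\theta)$ are $y:=m_{bi}$ and the
$m_{aj}$ with $j\in N'$. Since $|W|=2$, we must show that the set of regular
$M$ has Euler characteristic $(-1)^{|N|}\cdot5$ or $(-1)^{|N|}$, respectively.
Put $q:=(q_{ij})_{j\in N'}$, $\beta:=(\theta_{bj})_{j\in N'}$ and
$R:=(Q')^{-1}$. Then
\begin{equation}\label{eq:Quadratic}
\frac{\det M_{N\cup\{b\}}}{\det Q'}=\delta\,(1-\beta^TR\beta)-(y-q^TR\beta)^2,
\quad\text{where }\delta:=1-q^TRq=\frac{\det Q}{\det Q'}.
\end{equation}
We also use that a $3\times3$-matrix with off-diagonal entries
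$\cos\alpha,\cos\gamma,y$ has determinant
\begin{equation}\label{eq:Triangle}
-\big(y-\cos(\alpha+\gamma)\big)\big(y-\cos(\alpha-\gamma)\big).
\end{equation}

{\em Case 1: $Q$ is invertible.} Then regular means invertible. Fix $y$, and
glue $M_{\{i,b,a\}}$ to $M_{N\cup\{b\}}$ along $\{i,b\}$. The rows $i$ and $b$
of $M_{N\cup\{b\}}$ are independent, since otherwise $\beta=\pm q$. If
$y=\pm1$, then $M_{\{i,b,a\}}$ is not regular over $\{i,b\}$, since
$\theta_{ia}\neq\pm\theta_{ab}$. So by Lemma~\ref{lm:Gluing}, the Euler
characteristic we want is
\[ (-1)^{|N|-1}\,\chi\big(\{y\in\CC\mid(1-y^2)\cdot\det M_{N\cup\{b\}}\cdot\det M_{\{i,b,a\}}\neq0\}\big). \]
We claim that the three quadratic polynomials in $y$ have six distinct roots
in total. The two roots of \eqref{eq:Quadratic} are distinct because
$\delta\neq0$. At $y=\pm1$, the expression \eqref{eq:Quadratic} is a nonzero
polynomial in $\beta$: its linear part is nonzero if $q\neq0$, and its
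quadratic part is nonzero if $q=0$. So these two roots differ from $\pm1$. By
\eqref{eq:Triangle}, the roots of $\det M_{\{i,b,a\}}$ form a generic pair of
numbers, which depends only on $\theta_{ia}$ and $\theta_{ab}$. This proves
the claim, and we obtain $(-1)^{|N|-1}(1-6)$.

{\em Case 2: $Q$ is singular.} Then $q\neq0$, and $\ker Q$ is spanned by
$u:=e_i-Rq$. Choose $j\in N'$ with $u_j\neq0$. A matrix $M$ is regular if and
only if $Mu=0$ and the matrix obtained by deleting row and column $j$ is
invertible. The equation $Mu=0$ says that $y=q^TR\beta$, and it expresses
$m_{aj}$ in terms of the other entries. Put
$B:=(N\setminus\{j\})\cup\{b\}$. The regular $M$ thus correspond to the
invertible common extensions of the fixed matrices $M_B$ and $M_{\{i,b,a\}}$.

For generic $\beta$ the matrix $M_{N'\cup\{b\}}$ is invertible. So the kernel
of $M_{N\cup\{b\}}$ is spanned by $u$, and $M_B$ is invertible. For generic
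$\theta$, also $y^2\neq1$ and $M_{\{i,b,a\}}$ is invertible. Hence
Lemma~\ref{lm:Gluing} gives $(-1)^{|B|-2}=(-1)^{|N|}$.
\end{proof}

\subsection{Test graphs}

\begin{definition}
A {\em test graph} consists of the following.
\begin{itemize}
\item A graph $H$, built from an initial clique by repeatedly adding a vertex
$v$ joined to an existing clique $S_v$. The initial clique and the sets $S_v$
and $S_v\cup\{v\}$ are the {\em frame cliques}.
\item A set $F\subseteq E(H)$ of {\em unknown edges}. The other edges are {\em
data edges}.
\item A list of {\em tests} $(N,i)$, where $N$ is a clique of $H$ with
$2\leq|N|\leq4$ and $i\in N$.
\end{itemize}
Values $s$ on the data edges and $x$ on the unknown edges define a partial
matrix $\Sigma$. For given $s$, we call $x\in\CC^F$ a {\em solution} if every
test $(N,i)$ is passed, in the sense that
\[ \det\Sigma_N=0\quad\text{and}\quad\det\Sigma_{N\setminus\{i\}}\neq0. \]
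A solution is {\em nondegenerate} if $\Sigma_C$ is invertible for every frame
clique $C$.
\end{definition}

\begin{theorem}\label{thm:Congruence}
Suppose that for a Zariski dense set of $s$, a test graph has exactly $r$
solutions, all of them nondegenerate. Let $k\geq1$ and $m:=k+|F|+4$. Let $G$ be
obtained from $H$ by deleting the edges in $F$ and attaching, for every test
$(N,i)$, $m$ cones over $N\setminus\{i\}$ and $m$ handles over $(N,i)$. Then
\[ \mld(G)\equiv(-1)^{|F|}\,r\pmod{5^k}. \]
\end{theorem}

\begin{proof}
Let $\theta$ denote the values on all edges of the gadgets. Let $\cA$ be the
space of completions of the partial matrix $(s,\theta)$ on $G$, and let
$\cA_x\subseteq\cA$ consist of those with entries $x$ on $F$. By the Fubini
theorem,
\begin{equation}\label{eq:Sum}
\mu(\cA)=(-1)^{|F|}\int_{x\in\CC^F}\mu(\cA_x).
\end{equation}
By Theorem~\ref{thm:Euler}, it suffices to prove the congruence for
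$\mu(\cA)$ on a Zariski dense set of pairs $(s,\theta)$. So we fix $s$ as in
the hypothesis, and take $\theta$ generic.

By a {\em family} we mean the $m$ cones, or the $m$ handles, of one test. Call
a gadget {\em exceptional at $x$} if Proposition~\ref{prop:Weights} predicts a
weight for it at $x$ and its actual weight is different. We may assume that no
gadget is exceptional at any of the $r$ solutions.

We may also assume that at every $x\in\CC^F$, at most $|F|$ members of each
family are exceptional. Indeed, let $\Theta$ be the space of values on the
edges of one member. The pairs $(x,\theta_0)\in\CC^F\times\Theta$ for which it
is exceptional form a constructible set whose fibers over $\CC^F$ have
dimension less than $\dim\Theta$. The $(|F|+1)$-fold fiber product of this set
over $\CC^F$ has dimension at most
\[ |F|+(|F|+1)(\dim\Theta-1)<(|F|+1)\dim\Theta, \]
so its image in $\Theta^{|F|+1}$ is not dense.

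In view of \eqref{eq:Sum}, the following two claims finish the proof.

\smallskip
{\em Claim 1: if $x$ is a solution, then $\mu(\cA_x)=1$.} Add the vertices of
$H$ one at a time. Adding $v$ amounts to attaching a cone over $S_v$, with
specific values on its edges. This cone has weight $1$, because $\Sigma_{S_v}$
and $\Sigma_{S_v\cup\{v\}}$ are invertible. By Lemma~\ref{lm:Attach}, the
completions of $\Sigma$ on $V(H)$ have $\mu=1$. Every clique of $H$ lies in a
frame clique, so the rows indexed by it are independent in every extension of
$\Sigma$. We may therefore apply Lemma~\ref{lm:Attach} to the gadgets, one after
another. All of them have weight $1$.

\smallskip
{\em Claim 2: if $x$ is not a solution, then $5^k$ divides $\mu(\cA_x)$.} Some
test fails. Hence Proposition~\ref{prop:Weights} predicts the weight $0$ for
its cones or the weight $5$ for its handles. Consider that family. Let $N$ now
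denote the set to which it is attached, let $Q:=\Sigma_N$, and let $W_j$ and
$\theta_j$ be the new vertices and the values of its $j$-th member. Then
$w(Q,\theta_j)$ is divisible by $5$ for all but at most $|F|$ indices $j$.

Let $B:=V(G)\setminus\bigcup_jW_j$. Fix the restriction $\Sigma'$ of an element
of $\cA_x$ to $B$, and fix matrices $M_j\in\cM(Q,\theta_j)$. These can be chosen
independently, and all of their common extensions lie in $\cA_x$. Let $g$ be
the Euler characteristic of the set of invertible common extensions, and let
$J$ be the set of those $j$ for which $M_j$ is not regular over $N$. For any
$j$, we can compute $g$ by fixing all entries outside the rows and columns of
$W_j$ and gluing $M_j$ last. This has two consequences.
\begin{enumerate}
\item[(a)] If $j\notin J$, then by Lemma~\ref{lm:Gluing}, omitting the $j$-th
gadget changes $g$ by a sign, which depends only on $\rk Q$ and on the numbers
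of vertices.
\item[(b)] If $|J|>4$, then $g=0$. Indeed, the rows indexed by $N$ are the same
in all extensions. If they are dependent, then no extension is invertible.
Otherwise they are independent on some $|N|\leq4$ columns. Choose $j\in J$ such
that $W_j$ contains none of these columns, and apply Lemma~\ref{lm:Gluing} to
$M_j$.
\end{enumerate}
Now integrate $g$ over $\Sigma'$ and the $M_j$, separately for each $J$. By (a)
and (b),
\[ \mu(\cA_x)=\sum_{|J|\leq4}c_J\prod_{j\notin J}w(Q,\theta_j) \]
for certain integers $c_J$. Each product has at least $m-4-|F|=k$ factors that
are divisible by $5$.
\end{proof}

\subsection{Equalizers}

Tests cannot see a change of sign of a row and the corresponding column. But
they can compare entries up to sign.

\begin{definition}
Let $\{a,b,c\}$ be a triangle in a test graph. The {\em equalizer} $\Eq(a;b,c)$
consists of a new vertex $d$, unknown edges $ad,bd,cd$, and the tests
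\[ (\{b,d\},d),\quad(\{c,d\},d),\quad(\{a,b,d\},d),\quad(\{a,c,d\},d). \]
\end{definition}

\begin{lemma}\label{lm:Eq}
The tests of $\Eq(a;b,c)$ can be passed if and only if
$\sigma_{ab}^2=\sigma_{ac}^2\neq1$. They can then be passed in exactly two ways
if $\sigma_{ab}\neq0$, and in four ways if $\sigma_{ab}=0$. If they are passed
and $\sigma_{bc}^2\neq1$, then $\Sigma_{\{a,b,c,d\}}$ is invertible.
\end{lemma}

\begin{proof}
The first two tests say that $\eps:=\sigma_{bd}$ and $\eps':=\sigma_{cd}$ lie
in $\{\pm1\}$. Then $\det\Sigma_{\{a,b,d\}}=-(\sigma_{ad}-\eps\sigma_{ab})^2$,
and similarly for $c$. So the last two tests say that
$\sigma_{ad}=\eps\sigma_{ab}=\eps'\sigma_{ac}\neq\pm1$. In that case the vector
$e_d-\eps e_b$ is isotropic and orthogonal to $e_a$ and $e_b$, whence
$\det\Sigma_{\{a,b,c,d\}}=-(\eps'-\eps\sigma_{bc})^2(1-\sigma_{ab}^2)$.
\end{proof}

In both applications of Theorem~\ref{thm:Congruence}, the dense set will be the
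set of those $s$ whose entries are algebraically independent over $\QQ$.

\section{From polynomial systems to graphs and back}\label{sec:Systems}

\subsection{Proof of Theorem~\ref{thm:Precise}(1)}

By Theorem~\ref{thm:Congruence}, it suffices to construct in polynomial time an
exponent $e$ and a test graph with $2^e\cdot\#\Phi$ solutions, all of them
nondegenerate. The variables of $\Phi$ will be represented by squares of
entries.

\smallskip
{\em Step 1: avoiding the values $0$ and $1$.} Bring $\Phi$ into the form
\eqref{eq:Normal}. Its solutions have algebraic coordinates, since there are
finitely many of them. Let $t$ be a transcendental number and put $X_i:=x_i+t$.
The equations become
\[ tX_l=t\cdot t+t,\qquad X_l+t=X_i+X_j,\qquad X_l+t(X_i+X_j)=X_iX_j+t\cdot t+t. \]
Introduce a new variable for each sum and product in these expressions, using
the same variable for the two sides of an equation. We obtain equations of the
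forms $X+Y=Z$ and $XY=Z$, in which $X$ and $Y$ may also be the constant $t$.

Each variable stands for a nonzero polynomial in $t$ and the $X_i$ with
nonnegative coefficients and without constant term. So its value at a solution
is a nonconstant polynomial in $t$ with algebraic coefficients, and is
therefore neither $0$ nor $1$. For every variable $X$, and also for $X=t$, add a
variable $\bar X$ and the equation $X+\bar X=1$. The resulting equations
$\Phi'$ have $\#\Phi$ solutions, at which no variable is $0$ or $1$. They can
be written in the three forms
\[ 1-X-\bar X=0,\qquad 1-X-Y-\bar Z=0,\qquad(1-\bar X)(1-\bar Y)-Z=0. \]
For any choice of square roots, the left-hand sides are the determinants of the
symmetric matrices
\begin{equation}\label{eq:Cells}
\left(\begin{smallmatrix}1&\sqrt X&\sqrt{\bar X}\\ \sqrt X&1&0\\ \sqrt{\bar X}&0&1\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}1&\sqrt X&\sqrt Y&\sqrt{\bar Z}\\ \sqrt X&1&0&0\\ \sqrt Y&0&1&0\\ \sqrt{\bar Z}&0&0&1\end{smallmatrix}\right),\qquad
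\left(\begin{smallmatrix}1&\sqrt{\bar X}&\sqrt Z&0\\ \sqrt{\bar X}&1&0&0\\ \sqrt Z&0&1&\sqrt{\bar Y}\\ 0&0&\sqrt{\bar Y}&1\end{smallmatrix}\right).
\end{equation}
At a solution, deleting the first row and column of any of these leaves an
invertible matrix.

\smallskip
{\em Step 2: the test graph.} The {\em labels} are the variables of $\Phi'$, the
constant $t$, and two new symbols $U$ and $O$. We create vertices, labelled
pairs and tests as follows.
\begin{enumerate}
\item For each label $X$, take a pair $p_Xq_X$ of new vertices, labelled $X$.
\item For each equation of $\Phi'$, take a set $N$ of three or four new
vertices, called a {\em cell}. Label its pairs according to \eqref{eq:Cells},
with the label $O$ in the positions of the zeros. Add the test $(N,i)$, where
$i$ is the first vertex.
\item Take one more cell $\{1,2,3,4\}$. Label the pairs in $\{1,2,3\}$ with $U$
and the other three pairs with $O$. Add the tests $(\{1,2,3\},1)$ and
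$(\{1,2,3,4\},1)$.
\item For each pair $jl$ in a cell, with label $X$, give the pair $p_Xj$ the
label $X$ as well, and add the equalizers $\Eq(p_X;q_X,j)$ and $\Eq(j;p_X,l)$.
\end{enumerate}
Let $V_0$ be the set of vertices created so far, and let $V_1$ be a disjoint set
of the same size. We take $H$ to be the complete graph on $V_0\cup V_1$,
regarded as the initial clique. The unknown edges are the labelled pairs other
than $p_tq_t$, and the three edges of each equalizer. The data are
algebraically independent, and $t$ is the square of the value on $p_tq_t$.

\smallskip
{\em Step 3: counting solutions.} By Lemma~\ref{lm:Eq}, in a solution all
entries with the label $X$ have the same square, and this square is not $1$. We
denote it by $X$ too.

Consider the cell $\{1,2,3,4\}$. After changing the signs of some rows and the
corresponding columns, the three entries labelled $U$ have a common value $h$.
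Then $\det\Sigma_{\{1,2,3\}}=(1-h)^2(1+2h)$. So the first test of this cell
says that $U=1/4$ and that the product of these three entries is negative. If it
is passed, then all entries of $\adj\Sigma_{\{1,2,3\}}$ equal $3/4$ after the
sign changes, and
\[ \det\Sigma_{\{1,2,3,4\}}=-\tfrac34\big(\pm\sqrt O\pm\sqrt O\pm\sqrt O\big)^2. \]
This vanishes if and only if $O=0$, and then $\det\Sigma_{\{2,3,4\}}=3/4$. So the
second test says that $O=0$. Given this, the tests of the other cells say
exactly that the squares form a solution of $\Phi'$.

Conversely, fix a solution of $\Phi'$. The unknown edges with a label other than
$O$ have nonzero squares. Their signs are arbitrary, apart from the one
condition on the triangle $\{1,2,3\}$. After the signs have been chosen, an
equalizer can be completed in four ways if its label is $O$, and in two ways
otherwise. Hence every solution of $\Phi'$ comes from the same number $2^e$ of
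solutions of the test graph, and $e$ can be read off from the construction.

\smallskip
{\em Step 4: nondegeneracy.} The only frame clique is $V(H)$. At a solution, the
data on the edges that meet $V_1$ are algebraically independent over the field
generated by the entries of $\Sigma_{V_0}$. The determinant of $\Sigma$ is a
nonzero polynomial in these data, because
\[ \det\begin{pmatrix}\Sigma_{V_0}&\lambda I\\ \lambda I&I\end{pmatrix}=\det(\Sigma_{V_0}-\lambda^2I) \]
is a nonzero polynomial in $\lambda$. So $\Sigma$ is invertible. \qed

\subsection{Proof of Theorem~\ref{thm:Precise}(3)}

The likelihood equations form the required system, once we have generic data
with a short description. We obtain such data by repeated squaring, following
the method of \cite{Koi97,BCL05}.

Let $A_1,\ldots,A_d$ be the $0/1$-matrices of the color classes of a colored
graph $G$ on $[n]$. Consider the smooth irreducible variety
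$X:=\{(K,\Sigma)\mid K\in\cL_G,\ K\Sigma=I\}$ and the map
$\pi:X\to\CC^d$ given by $\pi(K,\Sigma)=(\langle A_j,\Sigma\rangle)_j$. Its
derivative at $(I,I)$ is invertible, so $\pi$ is dominant, of degree $\mld(G)$.
Call $s\in\RR^d$ {\em bad} if at least one of the following holds.
\begin{itemize}
\item There are $(K,\Sigma)\in\pi^{-1}(s)$ and a nonzero $A\in\cL_G$ with
$\Sigma A\Sigma\in\cL_G^\perp$.
\item For every $R>0$ there is a $\xi\in X$ with $\|\xi\|>R$ and
$\|\pi(\xi)-s\|<1/R$.
\end{itemize}
If $s$ is not bad, then $\pi$ is proper and unramified over a neighborhood of
$s$, so $\pi^{-1}(s)$ has exactly $\mld(G)$ points. Since $\pi$ is finite and
unramified over a dense Zariski open set, the bad points form a set with empty
interior in $\RR^d$.

In terms of real and imaginary parts, badness is a first-order formula over
$\RR$ of size polynomial in $n$, with polynomials of bounded degree and a bounded
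number of quantifier blocks. By effective quantifier elimination
\cite[Theorem 14.16]{BPR06}, it is equivalent to a quantifier-free formula in
integer polynomials whose degrees and coefficient bit sizes are at most
$2^{n^{O(1)}}$. So there is a fixed polynomial $p$ such that, with
$D:=2^{p(n)}$, these polynomials have degree less than $D$ and coefficients of
absolute value less than $2^{D-1}$. As the set of bad points has empty interior,
each bad point is a zero of a nonzero polynomial $f$ among them.

The univariate polynomial $f(z,z^D,\ldots,z^{D^{d-1}})$ has the same nonzero
coefficients as $f$, so it does not vanish at $z=2^D$. Hence the point $s$ with
$s_j=2^{D^j}$ is not bad. It is obtained from the number $2$ by $d\cdot p(n)$
squarings. We let $\Phi$ consist of one equation for each squaring, together
with the equations $K=\sum_j\lambda_jA_j$, $K\Sigma=I$ and $\pi(K,\Sigma)=s$.
\qed

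\section{Graphs of treewidth three}\label{sec:Three}

In this section, test graphs are built from an initial triangle by joining each
new vertex to an existing triangle, and all tests $(N,i)$ have $|N|\leq3$. The
graph $G$ of Theorem~\ref{thm:Congruence} then has treewidth at most three.
Indeed, a cone is a vertex joined to a clique of $H$, and a handle is a subgraph
of what we get by joining $b$ to $N$ and then $a$ to $\{i,b\}$.

By \eqref{eq:Triangle}, a singular triangle adds or subtracts angles. A chain of
such triangles therefore forms signed sums, much as in Saxe's hardness proof for
distance geometry \cite{Sax79}. Our difficulty is that we cannot prescribe any
angles, since all data are generic. So we build the required multiples of one
generic angle inside the graph.

The data are algebraically independent over $\QQ$. One data edge is
distinguished, and we write its value as $t=\cos\varphi$. Put
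$T_l:=\cos(l\varphi)$. This is a polynomial in $t$ of degree $l$, so the numbers
$\pm T_l$ with $l\geq1$ are distinct and transcendental.

\subsection{Doublers and modules}

Let $\{a,b,c\}$ be a triangle in which $bc$ is a data edge other than the
distinguished one. The {\em doubler} $\Dbl(a;b,c)$ consists of a new vertex $p$,
unknown edges $pa,pb,pc$, the equalizers $\Eq(a;b,p)$, $\Eq(b;a,p)$,
$\Eq(p;b,c)$, and the test $(\{a,c,p\},p)$.

\begin{lemma}\label{lm:Dbl}
Suppose that $\sigma_{ab}=\pm T_l$ with $l\geq1$. The tests of $\Dbl(a;b,c)$ can
be passed if and only if $\sigma_{ac}=\pm T_{2l}$, and then in exactly $32$ ways.
\end{lemma}

\begin{proof}
The equalizers say that $\sigma_{pa},\sigma_{pb},\sigma_{pc}\in\{\pm T_l\}$.
Write $\sigma_{pa}\sigma_{pc}=\eps T_l^2$. By \eqref{eq:Triangle}, the last test
says that $\sigma_{ac}=\eps T_{2l}$, since the other root $\sigma_{ac}=\eps$ makes
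$\Sigma_{\{a,c\}}$ singular. This leaves four choices of signs, and two
completions for each of the three equalizers.
\end{proof}

\begin{definition}
A {\em module} on a triangle $(o,u,v)$, called its {\em root}, is a collection of
new vertices, edges and tests grown from that triangle. It {\em computes} a
finitely supported function $f:\ZZ_{>0}\to\ZZ_{\geq0}$ if there is an exponent $e$
with the following property. Whenever $\sigma_{ou},\sigma_{ov}\in\{\pm t\}$, the
number of values on the new unknown edges that pass all new tests is $2^ef(l)$ if
$\sigma_{uv}=\pm T_{4l}$, and is $0$ if $\sigma_{uv}$ is not of this form.
\end{definition}

Let $\delta_l$ be the indicator function of $l$. Define $f\boxplus g$ as the
bilinear extension of
$\delta_l\boxplus\delta_{l'}:=\delta_{l+l'}+\delta_{|l-l'|}$, where $\delta_0:=0$.

\begin{lemma}\label{lm:Modules}
There is a module that computes $\delta_1$. From modules for $f$ and $g$ we can
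build modules for the product $fg$, for the function $l\mapsto f(l/2)$ (zero for
odd $l$), and for $f\boxplus g$. Each construction uses each given module at most
once and adds a bounded number of vertices.
\end{lemma}

\begin{proof}
For $fg$, put both modules on the same root. In the other three cases, join a new
vertex $w$ to $o,u,v$. The three new edges are unknown unless stated otherwise.

{\em The function $\delta_1$.} Let $ow$ and $vw$ be data edges, and add
$\Dbl(u;o,w)$ and $\Dbl(u;w,v)$. By Lemma~\ref{lm:Dbl}, this forces
$\sigma_{uw}=\pm T_2$ and $\sigma_{uv}=\pm T_4$, and there are then $2\cdot32^2$
completions.

{\em The function $f(l/2)$.} Let $vw$ be a data edge. Add $\Eq(o;u,w)$, the module
for $f$ on $(o,u,w)$, and $\Dbl(u;w,v)$. This forces $\sigma_{ow}=\pm t$,
$\sigma_{uw}=\pm T_{4l}$ and $\sigma_{uv}=\pm T_{8l}$ for some $l$. The signs of
$\sigma_{ow}$ and $\sigma_{uw}$, the equalizer and the doubler multiply the count
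by $2\cdot2\cdot2\cdot32$.

{\em The function $f\boxplus g$.} Add $\Eq(o;u,w)$, the module for $f$ on
$(o,u,w)$, the module for $g$ on $(o,v,w)$, and the test $(\{u,v,w\},w)$. This
forces $\sigma_{ow}=\pm t$, $\sigma_{uw}=\eps T_{4l}$ and
$\sigma_{vw}=\eps'T_{4l'}$, with signs $\eps,\eps'$. By \eqref{eq:Triangle}, the
test says that $\sigma_{uv}=\eps\eps'T_{4j}$ with $j\in\{l+l',|l-l'|\}$ and
$j\neq0$. For given $\sigma_{uv}$ and each admissible pair $(l,l')$, there are two
choices for $(\eps,\eps')$, two for the sign of $\sigma_{ow}$, and two for the
equalizer. So the count is a fixed power of $2$ times $(f\boxplus g)(j)$.
\end{proof}

\begin{lemma}\label{lm:Constants}
For $1\leq a\leq2^h$, the constructions of Lemma~\ref{lm:Modules} yield a module
for $\delta_a$ with $O(h^2)$ vertices, in time polynomial in $h$.
\end{lemma}

\begin{proof}
We may assume that $h$ is a power of $2$. The case $h=1$ is clear. To pass from
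$h$ to $2h$, let $2^h<a\leq2^{2h}$ and write $a=2^ha'+a''$ with $0\leq a''<2^h$.
If $a''=0$, then we double $\delta_{a'}$ a total of $h$ times. Otherwise the four
numbers $a'$, $a'+1$, $a''$, $2^h-a''$ lie between $1$ and $2^h$, and
\[ (\delta_{2^ha'}\boxplus\delta_{a''})\cdot(\delta_{2^h(a'+1)}\boxplus\delta_{2^h-a''})
=(\delta_a+\delta_{a-2a''})\cdot(\delta_a+\delta_{a+2(2^h-a'')})=\delta_a. \]
So the number of vertices satisfies $\nu(2h)\leq4\nu(h)+O(h)$, which gives
$\nu(h)=O(h^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Precise}(2)}

Put $A:=1+\sum_ja_j$, $f_0:=\delta_A$, and $f_j:=f_{j-1}\boxplus\delta_{a_j}$.
Every number in the support of $f_{j-1}$ exceeds $a_j$. Hence
\[ f_n=\sum_{\eps\in\{\pm1\}^n}\delta_{A+\sum_j\eps_ja_j}
=\sum_{J\subseteq[n]}\delta_{1+2\sum_{j\in J}a_j}, \]
and $f:=f_n\cdot\delta_{2\tau+1}$ equals $\delta_{2\tau+1}$ times the number of
subsets with sum $\tau$. By Lemmas~\ref{lm:Modules} and~\ref{lm:Constants}, we
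can construct a module for $f$, and compute its exponent $e$, in polynomial time.

Take an initial triangle $(o,u,v)$ in which $ou$ is the distinguished data edge
and the other two edges are unknown. Add $\Eq(o;u,v)$ and the module for $f$. The
signs of $\sigma_{ov}$ and $\sigma_{uv}$ and the equalizer contribute a factor
$8$, so this test graph has $2^{e+3}f(2\tau+1)$ solutions. By
Theorem~\ref{thm:Congruence}, it remains to show that they are nondegenerate.

In a solution, every unknown entry is $\pm1$ or $\pm T_l$ with $l\geq1$. The values
$\pm1$ occur only on edges at the new vertex of an equalizer, and no later vertex
is joined to such a vertex. So the four vertices of an equalizer carry an
invertible matrix by Lemma~\ref{lm:Eq}, and no other frame clique has an
off-diagonal entry $\pm1$. The other frame cliques are of four types.
\begin{enumerate}
\item {\em Cliques containing a data edge other than the distinguished one.} The
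value on this edge is transcendental over the other entries. The determinant is
quadratic in it. The leading coefficient is $-1$ for a triangle, and is
$-(1-\sigma^2)\neq0$ for a clique on four vertices, where $\sigma$ is the entry on
the opposite edge.
\item {\em The triangle $\{a,b,p\}$ of a doubler.} Its entries are $\pm T_l$, and
its determinant is $1-3T_l^2\pm2T_l^3\neq0$.
\item {\em Roots of modules.} The entries are $\pm t,\pm t,\pm T_{4l}$. The
determinant $1-2t^2-T_{4l}^2\pm2t^2T_{4l}$ has degree $8l$ in $t$, so it is nonzero.
\item {\em The clique $\{o,u,v,w\}$ in the construction of $f\boxplus g$.} The
matrix $Q:=\Sigma_{\{u,v,w\}}$ is singular, with entries
$\pm T_i,\pm T_j,\pm T_{i+j}$ for some $i,j\geq1$. So $\adj Q=zz^T$, where the
entries of $z$ are $\pm\sin i\varphi$, $\pm\sin j\varphi$ and
$\pm\sin(i+j)\varphi$. The three entries at $o$ are $\pm t$. Hence
\[ \det\Sigma_{\{o,u,v,w\}}=-t^2\big(\pm\sin i\varphi\pm\sin j\varphi\pm\sin(i+j)\varphi\big)^2. \]
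The expression in parentheses is a Laurent polynomial of degree $i+j$, with
algebraic coefficients, in the transcendental number $\exp(\sqrt{-1}\,\varphi)$.
So it is nonzero.
\end{enumerate}
This completes the proof of Theorem~\ref{thm:Precise}. \qed

\end{document}
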